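\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\U}{\mathcal U}
\newcommand{\Hd}{\operatorname{H}_d}
\newcommand{\Md}{\operatorname{M}_d(\C)}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Reduced matrices and minors of Hermitian Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chapon and Defosseux showed that the eigenvalues of certain bordered submatrices of a Hermitian Brownian motion, together with some products of its entries, form a Markov process. We give an elementary proof which uses neither invariant theory nor stochastic calculus. Once a corner of the matrix is made diagonal and the next column positive, every entry is an explicit function of the observed quantities. The proof allows any initial law and gives the transition kernel. We also give short proofs of the noncommutative statements on two and three consecutive minors.
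\end{abstract}
\maketitle

\section{Introduction}

Consider a Brownian motion on traceless Hermitian matrices of order two,
\[
M(t)=\begin{pmatrix} a(t) & w(t)\\ \overline{w(t)} & -a(t)\end{pmatrix},\quad t\ge 0,
\]
and suppose that one observes only $a(t)$ and the largest eigenvalue $\lambda(t)$. Conjugation by a diagonal unitary matrix replaces $w$ by $|w|=\sqrt{\lambda^2-a^2}$, and then all the entries are known. Such a conjugation changes neither the observed quantities nor the law of the future increments. Hence $(a,\lambda)$ is a Markov process.

For matrices of order $d$, Adler, Nordenstam and van Moerbeke \cite{ANM} proved that the spectra of two consecutive minors are jointly Markovian, and that for generic initial conditions those of three are not. Chapon and Defosseux \cite[Theorem 5.9]{CD} found, for every $p$, a family of spectra and of products of entries which contains the spectrum of the minor of order $d-p$ and is Markovian. This is theorem \ref{main} below. Their proof, the only one we know of for $p\ge2$, has three steps. It takes from Klink and Ton-That \cite{KT} a finite set of generators for the polynomial invariants of $\GL_{d-p}(\C)\times(\C^*)^p$. It shows by It\^o's formula and the theory of diffusions that these generators evolve as a Markov process. It then goes from the generators to the eigenvalues by an inductive factorization of traces.

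In this paper we show that the argument given above for $d=2$ can replace all three steps. We diagonalize the minor of order $d-p$, make the next column positive, and read off the entries by evaluating characteristic polynomials at the eigenvalues of the minor. The tools are the spectral theorem, the Vandermonde and block determinant formulas, and the independence of Brownian increments.

These devices have a history. The last step of the proof is Dynkin's criterion \cite{Dynkin}, whose use for group actions is classical (see \cite{Liao}). For $p=1$, the bordered diagonal form and the first formula in (\ref{entries1}) appear in \cite{ANM}, where they serve to compute a transition density and a stochastic differential equation. Neretin \cite{Neretin} uses a similar normal form, with the poles and residues of a characteristic function, to describe conjugacy classes under a smaller unitary group. It is also well known that cyclic products of entries determine a generic matrix up to diagonal similarity (see \cite{ES,CW}). What we add is that the family of \cite{CD}, including its non-Hermitian members, can be inverted directly in this way.

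Section \ref{walk} recalls the quantum random walk of \cite{Biane,CD}. In section \ref{stable} we prove, again without \cite{KT}, the two noncommutative results \cite[Theorems 4.8 and 4.9]{CD}. The last section contains the statement and the whole proof of the main theorem. It uses nothing from sections \ref{walk} and \ref{stable} and can be read first.

\section{Quantum random walk}\label{walk}

Let $d\ge2$ and let $\U$ be the enveloping algebra of $\mathfrak{gl}_d(\C)$, with generators $e_{ij}$ and relations $[e_{ij},e_{kl}]=\delta_{jk}e_{il}-\delta_{il}e_{kj}$. An element $x$ has degree at most $q$ if it is a combination of words of length at most $q$. Its \emph{symbol} of order $q$ is the polynomial function of $M=(m_{ij})\in\Md$ obtained by keeping the words of length $q$ and replacing $e_{ij}$ by $m_{ij}$. By the Poincar\'e--Birkhoff--Witt theorem, the symbol is well defined, and it vanishes exactly when $x$ has degree at most $q-1$.

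Write $E=(e_{ij})$, let $E_r$ be its upper left corner of order $r$, and put
\[
C_{r,k}=\Tr(E_r^k)=\sum_{i_1,\dots,i_k\le r}e_{i_1i_2}e_{i_2i_3}\cdots e_{i_ki_1}.
\]
For $g\in\GL_d(\C)$, the automorphism $\Ad(g)$ of $\U$ replaces the entries of $E$ by those of $g^{T}E(g^{T})^{-1}$. Thus $C_{r,k}$ is fixed by the upper left subgroup $\GL_r(\C)$. Differentiating, we see that it commutes with $e_{ij}$ for $i,j\le r$. In particular the $C_{r,k}$ all commute with each other.

Let $\rho$ be the standard representation, $\eta=\frac1d\Tr\circ\rho$, and $\Delta\colon\U\to\U\otimes\U$ the algebra morphism with $\Delta e_{ij}=e_{ij}\otimes1+1\otimes e_{ij}$. The quantum random walk and its transition operator are
\[
j_1=\rho,\qquad j_{n+1}=(j_n\otimes\rho)\Delta,\qquad P=(\id\otimes\eta)\Delta .
\]
If $\omega$ denotes the normalized trace on the tensor powers of $\Md$, taking the trace of the last factor gives the Markov property
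\[
\omega\big(j_{n+1}(x)(\xi\otimes1)\big)=\omega\big(j_n(Px)\xi\big),\qquad x\in\U,\ \xi\in\Md^{\otimes n}.
\]
As in \cite{CD}, the restriction of $(j_n)$ to a subalgebra is called a \emph{quantum Markov process} when $P$ maps this subalgebra into itself. The unital subalgebras attached to two and three consecutive minors are
\begin{align*}
\mathcal A&=\langle C_{d-1,1},\dots,C_{d-1,d-1},\,C_{d,1},\dots,C_{d,d}\rangle,\\
\mathcal B&=\langle C_{d-2,k},\,C_{d-1,k},\,C_{d,k},\ k\ge1\rangle\qquad(d\ge3).
\end{align*}

\begin{rem}
In \cite{CD} the coproduct of $I=\sum_ie_{ii}$ is taken to be $I\otimes I$. This has no effect on stability. Indeed $\U=\U(\mathfrak{sl}_d)\otimes\C[I]$. Replacing $e_{ii}$ by $e_{ii}-I/d$ in the generators and using the binomial formula, we see that each of $\mathcal A$ and $\mathcal B$ has the form $\mathcal C\otimes\C[I]$ with $\mathcal C\subset\U(\mathfrak{sl}_d)$. For $u\in\U(\mathfrak{sl}_d)$, the image of $uf(I)$ is $P(u)f(I+1)$ with our convention and $P(u)f(I)$ with the other. In both cases, and also if $I$ is identified with the unit, stability means $P\mathcal C\subset\mathcal C$.
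\end{rem}

\section{Stable subalgebras}\label{stable}

The next lemma is classical (see \cite{Johnson,Knop}, and \cite[Lemma 4.6]{CD}). We prove it with a cyclic vector, a standard device for this action (see \cite{RS}).

\begin{lem}\label{centralizer}
The algebra $\mathcal A$ is the set of elements of $\U$ fixed by $\GL_{d-1}(\C)$.
\end{lem}
\begin{proof}
The generators of $\mathcal A$ are fixed. Conversely, let $x$ be fixed and of degree $q$. Its symbol $f$ is invariant under conjugation by $\GL_{d-1}(\C)$. Write
\[
M=\begin{pmatrix}A&v\\ w&c\end{pmatrix},\qquad g=(v,Av,\dots,A^{d-2}v),
\]
with $A$ of order $d-1$. For a dense set of $M$ the matrix $g$ is invertible, and we may replace $(A,v,w)$ by $(g^{-1}Ag,g^{-1}v,wg)$ without changing $f(M)$. These are the companion matrix of $\det(z-A)$, the first basis vector, and the row $(wA^kv)_{0\le k\le d-2}$. For large $z$,
\[
\frac{\det(z-M)}{\det(z-A)}=z-c-\sum_{k\ge0}\frac{wA^kv}{z^{k+1}},
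\]
so all the entries of the new matrix are polynomials in the coefficients of the two monic polynomials on the left. By Newton's identities and density, $f$ is a polynomial $F$ in $\Tr A^k$, $k\le d-1$, and $\Tr M^k$, $k\le d$. We may discard the monomials of $F$ whose degree in $M$ is not $q$. Evaluating $F$ at the generators of $\mathcal A$ and subtracting the result from $x$ leaves a fixed element of degree at most $q-1$. We conclude by induction.
\end{proof}

\begin{thm}
The restriction of $(j_n)$ to $\mathcal A$ is a quantum Markov process.
\end{thm}
\begin{proof}
We have $\Delta\Ad(g)=(\Ad(g)\otimes\Ad(g))\Delta$, as one checks on generators, and $\eta\Ad(g)=\eta$. So $P$ commutes with $\Ad(g)$, and lemma \ref{centralizer} gives $P\mathcal A\subset\mathcal A$.
\end{proof}

\begin{thm}
For $d\ge3$, the restriction of $(j_n)$ to $\mathcal B$ is not a quantum Markov process.
\end{thm}
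\begin{proof}
Let $r=d-1$. Both $e_{rr}=C_{r,1}-C_{r-1,1}$ and $b=C_{d,3}$ lie in $\mathcal B$. Denote the matrix units by $f_{ij}=\rho(e_{ij})$, and view $\U\otimes\Md$ as the algebra of matrices over $\U$. The definition of $P$ gives
\[
d\,\big(P(e_{rr}b)-e_{rr}Pb\big)=\Big(\sum_{i,j,k}(e_{ij}+f_{ij})(e_{jk}+f_{jk})(e_{ki}+f_{ki})\Big)_{rr}.
\]
Put $y=\sum_{k\le d}e_{rk}e_{kr}$. On the right, the terms with zero, one, two and three factors $f$ contribute respectively
\[
b,\qquad 2y+\sum_ke_{kr}e_{rk}=3y+C_{d,1}-d\,e_{rr},\qquad 2d\,e_{rr}+C_{d,1},\qquad d^2 .
\]
If $\mathcal B$ were stable, it would therefore contain $y$, and $y$ would commute with $C_{r,2}$. Now $C_{r,2}$ commutes with $e_{rk}e_{kr}$ for $k\le r$, while
\[
[C_{r,2},e_{rd}]=\sum_{i\le r}(e_{id}e_{ri}+e_{ri}e_{id}),\qquad
[C_{r,2},e_{dr}]=-\sum_{i\le r}(e_{di}e_{ir}+e_{ir}e_{di}).
\]
The symbol of order three of $[C_{r,2},y]$ is thus
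\[
2\sum_{i<r}(m_{ri}m_{id}m_{dr}-m_{rd}m_{di}m_{ir}),
\]
which is not zero since $r\ge2$.
\end{proof}

\section{Random matrices}\label{matrices}

Let $\Hd$ be the real vector space of Hermitian matrices of order $d$, with the scalar product $\Tr(MN)$. A Brownian motion on $\Hd$ is a process $B(t)=B(0)+W(t)$, where $W$ is a standard Brownian motion of this Euclidean space, started at $0$ and independent of $B(0)$.

Fix $p\in\{1,\dots,d-1\}$ and put $n=d-p$. We cut $M\in\Hd$ into blocks $M_{ij}$, $1\le i,j\le p+1$, according to $d=n+1+\dots+1$. Thus $M_{11}$ has order $n$ and, for $i,j\ge2$, $M_{1i}$ is a column, $M_{i1}=M_{1i}^*$, and $M_{ij}$ is a number. Let $\chi$, $\chi_i$ and $\chi_{ij}$ be the monic characteristic polynomials of
\begin{equation}\label{three}
M_{11},\qquad
\begin{pmatrix}M_{11}&M_{1i}\\ M_{i1}&M_{ii}\end{pmatrix},\qquad
\begin{pmatrix}M_{11}&M_{1i}&0\\ 0&0&M_{ij}\\ M_{j1}&0&0\end{pmatrix},
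\end{equation}
and let
\[
\Phi(M)=\big(\chi,\ \chi_i,\ \chi_{ij},\ M_{ij}M_{ji},\ M_{ij}M_{jk}M_{ki}\big),
\]
where the indices in each term run over distinct elements of $\{2,\dots,p+1\}$. The map $\Phi$ takes values in a finite dimensional vector space $V$. To know a characteristic polynomial is the same as to know the eigenvalues with their multiplicities.

Let $K=\operatorname{U}(n)\times\operatorname{U}(1)^p$ be the group of block diagonal unitary matrices. Conjugation by $\diag(u_1,\dots,u_{p+1})\in K$ sends $M_{ij}$ to $u_iM_{ij}u_j^*$. It conjugates the matrices (\ref{three}) by $u_1$, $\diag(u_1,u_i)$ and $\diag(u_1,u_i,u_j)$, and it fixes the products. Hence $\Phi$ is $K$-invariant.

\begin{defi}
A matrix $M\in\Hd$ is reduced if $M_{11}=\diag(\lambda_1,\dots,\lambda_n)$ with $\lambda_1>\dots>\lambda_n$, and the off-diagonal entries of its column $n+1$ are positive real numbers. These are the entries of $M_{12}$ and the numbers $M_{i2}$, $i\ge3$.
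\end{defi}

\begin{lem}\label{reduce}
Lebesgue almost every $M\in\Hd$ is $K$-conjugate to a reduced matrix.
\end{lem}
\begin{proof}
The polynomial
\[
D(M)=\det\big(M_{12},M_{11}M_{12},\dots,M_{11}^{n-1}M_{12}\big)\prod_{i\ge3}M_{i2}
\]
has a $K$-invariant modulus. When $M_{11}=\diag(\lambda_1,\dots,\lambda_n)$, Vandermonde's formula gives
\[
D(M)=\prod_{a<b}(\lambda_b-\lambda_a)\prod_{l\ne n+1}m_{l,n+1},
\]
where the $m_{l,n+1}$ are the entries of column $n+1$. So $D$ is not identically zero on $\Hd$, and $D(M)\ne0$ almost everywhere. Given such an $M$, conjugate it so that $M_{11}$ is diagonal with nonincreasing entries. By the last formula, the $\lambda_a$ are distinct and the $m_{l,n+1}$, $l\ne n+1$, are nonzero. It remains to conjugate by the diagonal matrix with entry $1$ in position $n+1$ and $|m_{l,n+1}|/m_{l,n+1}$ in every other position $l$.
\end{proof}

\begin{lem}\label{read}
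There is a Borel map $R\colon V\to\Hd$ such that $R(\Phi(M))=M$ whenever $M$ is reduced or zero.
\end{lem}
\begin{proof}
Let $M$ be reduced. Its diagonal is known from $\Phi(M)$: the $\lambda_a$ are the roots of $\chi$, and $M_{ii}$ is the sum of the roots of $\chi_i$ minus the sum of those of $\chi$. Denote by $v_i(1),\dots,v_i(n)$ the entries of $M_{1i}$. Taking the Schur complement of the diagonal block $z-M_{11}$, we get, for $i\ge3$,
\begin{align*}
\chi_2(z)&=\chi(z)\Big(z-M_{22}-\sum_{a=1}^n\frac{v_2(a)^2}{z-\lambda_a}\Big),\\
\chi_{i2}(z)&=\chi(z)\Big(z^2-M_{i2}\sum_{a=1}^n\frac{v_2(a)v_i(a)}{z-\lambda_a}\Big).
\end{align*}
Let $z$ tend to $\lambda_a$. The positive column is given by
\begin{equation}\label{entries1}
v_2(a)=\sqrt{-\frac{\chi_2(\lambda_a)}{\chi'(\lambda_a)}},\qquad M_{i2}=\sqrt{M_{i2}M_{2i}},
\end{equation}
and then, for distinct $i,j\ge3$,
\begin{equation}\label{entries2}
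v_i(a)=-\frac{\chi_{i2}(\lambda_a)}{\chi'(\lambda_a)\,v_2(a)\,M_{i2}},\qquad
M_{ij}=\frac{M_{2i}M_{ij}M_{j2}}{M_{i2}\,M_{j2}}.
\end{equation}
The products $M_{i2}M_{2i}$ and $M_{2i}M_{ij}M_{j2}$ are coordinates of $\Phi(M)$, and the remaining entries follow by Hermitian symmetry. Define $R$ by these formulas on the Borel subset of $V$ where $\chi$ has $n$ distinct real roots, the radicands are positive and the resulting matrix is Hermitian. Put $R=0$ elsewhere, and so in particular at $\Phi(0)$.
\end{proof}

\begin{thm}\label{main}
Let $1\le p\le d-1$ and let $B$ be a Brownian motion on $\Hd$, with any initial law. The eigenvalues of
\[
B_{11},\qquad
\begin{pmatrix}B_{11}&B_{1i}\\ B_{i1}&B_{ii}\end{pmatrix},\qquad
\begin{pmatrix}B_{11}&B_{1i}&0\\ 0&0&B_{ij}\\ B_{j1}&0&0\end{pmatrix},
\]
and the products $B_{ij}B_{ji}$ and $B_{ij}B_{jk}B_{ki}$, for distinct indices in $\{2,\dots,p+1\}$, jointly form a Markov process $X=\Phi(B)$. More precisely, for $s>0$, $t\ge0$ and $f$ bounded and Borel on $V$,
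\begin{equation}\label{markov}
\E\big[f(X(s+t))\mid B(r),\,r\le s\big]=Q_tf(X(s))\quad\text{a.s.},
\end{equation}
where $Q_tf(x)=\E\big[f(\Phi(R(x)+W(t)))\big]$. If $B(0)=0$, then (\ref{markov}) also holds for $s=0$.
\end{thm}
\begin{proof}
By independence of the increments, the left side of (\ref{markov}) is $h(B(s))$, where
\[
h(M)=\E\big[f(\Phi(M+W(t)))\big].
\]
Conjugation by an element of $K$ is an isometry of $\Hd$, so it preserves the law of $W(t)$. It also preserves $\Phi$. Hence $h$ is $K$-invariant. For $s>0$ the matrix $B(s)$ has a density, so by lemma \ref{reduce} it is almost surely $K$-conjugate to a reduced matrix. By lemma \ref{read} this matrix is $R(X(s))$. Therefore
\[
h(B(s))=h\big(R(X(s))\big)=Q_tf(X(s)).
\]
The same equalities hold for $s=0$ when $B(0)=0$.

Conditioning (\ref{markov}) on $(X(r),\,r\le s)$ gives the Markov property of $X$ at every time $s>0$. At time $0$ it holds for any initial law, since the past of $X$ then consists of $X(0)$ alone.
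\end{proof}

\begin{rem}
Taking $B(0)=R(x)$ and expectations in (\ref{markov}) gives $Q_{s+t}=Q_sQ_t$ for $s,t>0$. The proof applies unchanged to any $K$-invariant Borel map of which the data used in lemma \ref{read} are Borel functions. For instance, one may keep only the $\chi_{i2}$ among the $\chi_{ij}$, and only the products containing the index $2$. One may also take all the traces $\Tr(M_{i_1i_2}\cdots M_{i_qi_1})$ with $q\le n+2$, since they determine $\Phi$ by Newton's identities. This recovers the Markov property of the trace process of \cite{CD}.
\end{rem}

\begin{rem}
In general $\Phi$ does not separate all the orbits of $K$, so a null set has to be left out. Take $n=p=2$, $M_{11}=0$, $M_{ij}=0$ for $i,j\ge2$, and unit vectors $M_{12}$, $M_{13}$. Then $\Phi(M)$ does not depend on these vectors, while the invariant $|M_{21}M_{13}|$ does.
\end{rem}

For $p=1$ we have $\Phi=(\chi,\chi_2)$, and theorem \ref{main} becomes the result of \cite{ANM} on two consecutive minors, in its Brownian form.

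\begin{cor}
The spectrum of a Brownian motion on $\Hd$ and the spectrum of its upper left corner of order $d-1$ jointly form a Markov process.
\end{cor}

\end{document}
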